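\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\R}{\mathbb{R}}

\title{TSP and fractal dimension, without the ambient dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact complexity of TSP on $n$ points of \emph{fractal dimension} $\delta$.
For subsets of a fixed Euclidean space, Sidiropoulos and Sridhar obtained the running times $2^{O(n^{1-1/\delta}\log n)}$, $n^{O(\log^2 n)}$ and $n^{O(\log n)}$ for $\delta>1$, $\delta=1$ and $\delta<1$ respectively.
We improve these to $2^{O(n^{1-1/\delta})}$, $n^{O(\log n)}$ and $n^{O(1/(1-\delta))}$, and we remove all dependence on the ambient dimension.
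The new bounds hold in $\ell_p$ for every $1<p<\infty$.
They also hold in an arbitrary metric space of spread $\Delta$, at the cost of a factor $n^{O(\log\Delta)}$.

We match each of these four bounds by a reduction from constraint satisfaction on grids that loses only a constant factor in the exponent.
In particular, $\delta=1$ is the threshold for polynomial time. Unless 3-SAT with $m$ clauses can be solved in time $2^{O(m^\gamma)}$ for some $\gamma<1$, the complexity of Euclidean TSP at fractal dimension one is $2^{(\log n)^{2-o(1)}}$, already in $\R^5$.
\end{abstract}

\section{Introduction}
The running time of geometric algorithms is often governed by the dimension of the input.
Sidiropoulos and Sridhar \cite{SS} showed that for TSP and several other problems, the dimension $d$ in the exponent can be replaced by the fractal dimension $\delta\leq d$ of the pointset.
Their TSP algorithm still requires $d$ to be a constant, since its running time hides a factor $n^{O(1)^d}$, and it is not polynomial for any $\delta$.

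In this work we determine how the complexity of TSP depends on $\delta$, over the whole range $\delta>0$.
It turns out that the dimension of the ambient space is irrelevant, while the shape of its unit ball is not.

\subsection{Definition of fractal dimension}
Following the terminology of \cite{LT}, a metric space is \emph{$(C,\delta)$-packable} if for all $0<\eps\leq r$, every $\eps$-packing inside a ball of radius $r$ has at most $C(r/\eps)^\delta$ points.
The fractal dimension of a family of pointsets is the infimum of the $\delta$ for which all its members are $(C,\delta)$-packable with a common $C$ \cite{SS}.
The proofs in \cite{SS} use the packing bound at the exponent $\delta$ itself, and we state our results in that form.
When the infimum is not attained, they apply to every larger exponent.

\subsection{Does the ambient space matter?}\label{sec:why}
The definition above is intrinsic, so one may hope to dispense with the ambient space altogether.
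This is not possible.
Let $G$ be a cubic graph on $\{1,\ldots,n\}$, let $a_i\in\{0,1\}^{E(G)}$ indicate the edges at $i$, and let $p_i=(2^ie_i,a_i)$.
Then $\|p_i-p_j\|_1$ equals $2^i+2^j+4$ if $ij\in E(G)$, and $2^i+2^j+6$ otherwise.
Hence the length of an optimal tour reveals whether $G$ is Hamiltonian.
On the other hand, an $\eps$-packing in a ball of radius $r$ has $O(1+\log(r/\eps))$ points.
Thus TSP is NP-hard for every $\delta>0$ in $\ell_1$, and also in $\ell_\infty$, which contains every finite metric.
A metric of this shape was used by Smid \cite{Smid} in the context of spanners.

The example has exponential spread, and it uses many directions that are pairwise opposite.
We show that excluding either feature suffices for a fast algorithm.

\subsection{Our results}
Define
\[
W=W(n,\delta)=\left\{\begin{array}{ll}
n^{1-1/\delta} & \text{ if } \delta>1\\
\log^2 n & \text{ if } \delta=1\\
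\log n\cdot\min\{\log n,\frac{1}{1-\delta}\} & \text{ if } \delta<1.
\end{array}\right.
\]

\textbf{Exact algorithms.}
We show that TSP on a $(C,\delta)$-packable set of $n$ points in a Euclidean space of arbitrary dimension can be solved deterministically in time $2^{O(W)}$ (Theorem \ref{thm:tsp}).
Compared to \cite{SS}, this saves a factor of $\log n$ in the exponent in all three cases, and gives polynomial time for every $\delta<1$.
The same holds in $\ell_p$ for $1<p<\infty$, and in every fixed finite-dimensional normed space.

\textbf{General metrics.}
For an arbitrary $(C,\delta)$-packable metric of spread $\Delta$, the running time is $2^{O(W)}n^{O(\log\Delta)}$.
Thus for $\delta\geq1$ and polynomial spread, the bound $2^{O(W)}$ needs no ambient space at all.

\textbf{Lower bounds.}
Consider a binary constraint satisfaction problem (CSP) on a grid, with $D$ values per variable.
We reduce it to TSP in three ways (Theorems \ref{thm:metric}, \ref{thm:above} and \ref{thm:below}).
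\begin{center}
\begin{tabular}{llll}
grid & space & fractal dimension & number of points\\ \hline
$k\times k$ & metric, $\log\Delta=O(k+\log D)$ & any $\delta>0$ & $(kD)^{O(1)}$\\
$[k]^d$, $D$ fixed & $\R^{\max\{d,3\}+2}$ & any $\delta\in(1,d]$ & $O(k^{(d-1)\delta/(\delta-1)})$\\
$k\times\ell$ & $\R^5$ & $1-1/k$ & $2^k\ell D^{O(1)}$
\end{tabular}
\end{center}
These reductions are lossless. Composed with our algorithm, they give back the usual dynamic programming bounds: $2^{O(k^{d-1})}$ for the second, and $D^{O(k)}$ for the other two (for instance when $\delta\leq1$ and $k=\ell=\log D$).

Recent preprints refute the Exponential Time Hypothesis (see \cite{Gaspers}), so we do not assume it.
We use instead the \emph{weak ETH} (see e.g.~\cite{Bartlmae}), which states that 3-SAT with $m$ clauses cannot be solved in time $2^{O(m^\gamma)}$ for any $\gamma<1$.
Under this hypothesis, none of the quantities $n^{1-1/\delta}$, $\log^2n$ and $1/(1-\delta)$ can be replaced by a smaller power of itself. Moreover, general metrics of polynomial spread require quasi-polynomial time for every $\delta>0$ (Corollary \ref{cor:hard}).

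Two questions remain.
We do not rule out time $2^{o(W)}$; we show only that it would beat dynamic programming on grids by more than a constant factor in the exponent.
We also do not know whether the lower bounds for $\delta\leq1$ hold in the plane.

\subsection{Related work}
Smith and Wormald \cite{SW} solved TSP in $\R^d$ in time $n^{O(n^{1-1/d})}$, and de Berg, Bodlaender, Kisfaludi-Bak and Kolay \cite{BBKK} improved this to $2^{O(n^{1-1/d})}$, which is the case $\delta=d$ of our theorem.
We borrow two of their ideas: counting the choices for a crossing edge locally, and using the rank-based method of \cite{BCKN}.
As in \cite{SS}, our separator is a ball of random radius, following Har-Peled \cite{HP}.
Le and Than \cite{LT} proved separator theorems for spanners in packable metrics. They isolated the role of long edges leaving a ball, and obtained an additive $\log\Delta$ term for greedy spanners.
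Balancing the boundary of a piece, rather than its size, goes back to Robertson and Seymour \cite{RS}.

Grid CSPs were used for geometric lower bounds by Marx and Sidiropoulos \cite{MS}.
Sidiropoulos, Singhal and Sridhar \cite{SSS} gave a reduction to TSP in $\R^d$ for $\delta\in(2,d)$, with an arbitrarily small loss in the exponent $1-1/\delta$. We use their Cantor crossbar for $\delta>1$, in a slightly larger ambient space.
Our layout for $\delta\leq1$ is modeled on the grids of logarithmic size in the hyperbolic plane used by Kisfaludi-Bak \cite{KB}.
We certify tour lengths by control zones and moats \cite{JP}, extending the classical argument for grid graphs \cite{IPS}.

\subsection{Notation and definitions}
Throughout, $(P,\rho)$ is a metric space with $n\geq3$ points, and $\ball(x,r)$ is the closed ball in $P$.
An \emph{$\eps$-packing} is a set with pairwise distances at least $\eps$, and an \emph{$\eps$-net} of a set is a maximal $\eps$-packing in it.
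The \emph{spread} $\Delta$ is the ratio of the largest to the smallest distance, taken to be at least 2.
Logarithms are binary, and $[k]=\{1,\ldots,k\}$.
A set \emph{separates} a pair if it contains exactly one of its two points.

A normed space is \emph{P-convex} \cite{Kottman} if there are $j\in\mathbb{N}$ and $\theta>0$ such that among any $j$ unit vectors, two are at distance at most $2-\theta$.
For Euclidean spaces we can take $j=3$ and $\theta=2-\sqrt3$, because two of any three unit vectors have inner product at least $-1/2$.
More generally, $j=3$ works in every uniformly convex space, such as $\ell_p$ with $1<p<\infty$: if $u_2$ and $u_3$ are at distance nearly 2 from $u_1$, then both are close to $-u_1$.
Finite-dimensional spaces are P-convex by compactness.

The algorithm is given the distance matrix, $C$ and $\delta$.
As in \cite{BBKK}, arithmetic on distances takes unit time; for rational distances the bit complexity is larger by a polynomial factor.
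In Sections \ref{sec:separator} and \ref{sec:exact}, hidden constants depend only on $C$ and $\max\{\delta,1\}$, and on $j$ and $\theta$ where relevant.

\subsection{Organization}
Section \ref{sec:separator} proves the separator theorem and turns it into a recursive decomposition.
Section \ref{sec:exact} gives the algorithm, and Section \ref{sec:lower} gives the lower bounds.

\section{A separator theorem}\label{sec:separator}
In this section $P$ is $(C,\delta)$-packable.
Our separator theorem bounds the number of bits needed to name the tour edges that cross the separator, and not just the number of these edges.

For $x\in P$ and $t>0$, the \emph{long bundle} $L(x,t)$ is the set of pairs of length at least $t/3$ with at least one point in $\ball(x,t)$.
The \emph{short bundle} $S(x,t)$ consists of those among them with both points in $\ball(x,t)$.
We call $x$ the center and $t$ the radius of either bundle.
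Fix an integer $\tau\in[n]$.
The \emph{weight} of $S(x,t)$ is $\lceil\log(2|\ball(x,t)|)\rceil$, and the weight of $L(x,t)$ is $\tau\lceil\log n\rceil$.
A \emph{cover} of $U\subseteq P$ is a list of bundles that together contain every pair separated by $U$. Its weight is the sum of their weights.

\begin{theorem}\label{thm:sep}
Let $z\in P$ and $R>0$.
In polynomial time we can find $r\in[R,2R]$ and a cover of $\ball(z,r)$ that consists of one long bundle and of short bundles of total weight $O(W)$.
\end{theorem}

\begin{proof}
Pick $r\in[R,2R]$ uniformly at random, and let $B=\ball(z,r)$.
Separated pairs of length at least $R$ belong to $L(z,3R)$.
Let $I=\lceil\log 4n\rceil$. For $i\in[I]$ let $s_i=2^{-i}R$, and let $N_i$ be an $s_i$-net of $\ball(z,2R)$.
Call $r$ \emph{bad} if $\rho(z,p)\in(r-s_I,r]$ for some $p\in P$.
This has probability at most $1/4$, and otherwise $B$ separates no pair shorter than $s_I$.

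Consider $p\in B$ and $q\notin B$ with $s_i\leq\rho(p,q)<2s_i$, and let $x\in N_i$ be within distance $s_i$ of $p$.
Then $\{p,q\}\in S(x,3s_i)$ and $|\rho(z,x)-r|\leq3s_i$.
We therefore list $S(x,3s_i)$ for all $i\in[I]$ and $x\in N_i$ that satisfy this inequality.
Each is listed with probability at most $6\cdot2^{-i}$.
So the expected weight of the short bundles is at most $6\sum_{i\leq I}2^{-i}w_i$, where $w_i=\sum_{x\in N_i}\lceil\log 2n_x\rceil$ and $n_x=|\ball(x,3s_i)|$.

We have $|N_i|=O(2^{i\delta})$.
When $\delta\leq1$, the expectation is thus $O(\log n\cdot\sum_{i\leq I}2^{-i(1-\delta)})=O(W)$.

Suppose now that $\delta>1$.
Every point is within distance $3s_i$ of $O(1)$ points of $N_i$, so $\sum_xn_x=O(n)$, and $w_i=O(n)$.
For $i\leq i_0=(\log n)/\delta$, we use $\lceil\log2n_x\rceil\leq2+\log\lambda+n_x/\lambda$ with $\lambda=n2^{-i\delta}$, and get $w_i=O(2^{i\delta}(1+i_0-i))$.
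Therefore
\[
\sum_{i\leq I}2^{-i}w_i=O(n^{1-1/\delta})\Big(\sum_{i\leq i_0}(1+i_0-i)2^{-(i_0-i)(\delta-1)}+\sum_{i>i_0}2^{-(i-i_0)}\Big)=O(W).
\]

By Markov's inequality, some $r$ that is not bad gives weight $O(W)$.
The list, and whether $r$ is bad, change at only $O(n\log n)$ values of $r$, so we can try all possibilities.
\end{proof}

Applying Theorem \ref{thm:sep} recursively would accumulate the covers of all ancestors of a piece.
The next lemma prevents this.
Let $M=W+\tau\log n$.

\begin{lemma}\label{lem:shrink}
There are constants $\beta,c>0$ such that, given $U\subseteq P$ with a cover of weight $w>0$, we can find in polynomial time a ball $B$ and covers of $U\cap B$ and of $U\setminus B$, each of weight at most $(1-\beta)w+cM$.
\end{lemma}

\begin{proof}
Let $K=C\cdot12^{\max\{\delta,1\}}$ and $\beta=1/(2K)$.
Say that a bundle with center $x$ and radius $t$ is \emph{inside} $(z,R)$ if $\rho(z,x)+t\leq R$.
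Choose $z\in P$ and $R$, with $R$ minimum, such that the bundles of the given cover inside $(z,R)$ have total weight at least $\beta w$.
Note that $R>0$.
Let $B$ be the ball given by Theorem \ref{thm:sep}, and put its cover in both new lists.
It remains to cover the pairs separated by $U$ that have both points outside $B$ (for $U\setminus B$), or both points in $B$ (for $U\cap B$).

For $U\setminus B$ we keep the old bundles that are not inside $(z,R)$.
They weigh at most $(1-\beta)w$, and every pair in a discarded bundle has a point in $B$.

For $U\cap B$, let $N$ be an $R/4$-net of $\ball(z,3R)$, so that $|N|\leq K$.
We keep the old bundles of radius at most $R/4$ that contain a pair within $B$.
Each has its center in $\ball(z,3R)$, and so is inside $(y,R/2)$ for some $y\in N$.
By the minimality of $R$, they weigh at most $K\beta w=w/2$ in total.
A pair within $B$ that belongs to an old bundle of larger radius has length at least $R/12$.
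Such pairs are covered by adding $L(y,R/4)$ for all $y\in N$, at a cost of $O(\tau\log n)$.
\end{proof}

\begin{theorem}\label{thm:dec}
In polynomial time we can compute a binary tree of nonempty subsets of $P$, each with a cover of weight $O(M)$, such that the root is $P$, the leaves are singletons, and every internal node is the disjoint union of its two children.
\end{theorem}

\begin{proof}
Start with $P$ and the empty cover.
Let $U$ be a set with $|U|\geq2$, whose cover has weight $w$.
If $w\leq2cM/\beta$, split $U$ into $\{p\}$ and $U\setminus\{p\}$ for any $p\in U$.
Both are covered by the old list together with $L(p,t)$, where $t$ is the smallest distance in $P$.
If $w>2cM/\beta$, apply Lemma \ref{lem:shrink}, which gives covers of weight at most $(1-\beta/2)w$.
If $U\cap B$ or $U\setminus B$ is empty, we only replace the cover of $U$ and repeat.
All weights remain $O(M)$, so each set is split after $O(1)$ repetitions.
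\end{proof}

\section{Exact algorithms}\label{sec:exact}

\subsection{Optimal tours and bundles}
We first show that an optimal tour takes few edges from each bundle.
This is the only place where the ambient space is used.

\begin{lemma}\label{lem:tour}
Let $P$ be $(C,\delta)$-packable.
Every optimal tour has $O(1)$ edges in each short bundle, and $O(\log\Delta)$ edges in each long bundle.
If $P$ lies in a P-convex normed space, the latter bound is $O(1)$.
\end{lemma}

\begin{proof}
Orient the tour. Any two distinct arcs $(p,q)$ and $(p',q')$ satisfy
\begin{equation}\label{eq:opt}
\rho(p,q)+\rho(p',q')\leq\rho(p,p')+\rho(q,q'),
\end{equation}
since otherwise reversing the path from $q$ to $p'$ shortens the tour.
A ball of radius $5s$ can be partitioned into $O(1)$ sets of diameter less than $s$.
By \eqref{eq:opt}, each ordered pair of these sets carries at most one arc of length at least $s$, so the ball contains $O(1)$ such arcs.
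Taking $s=t/3$ gives the claim for $S(x,t)$.

For $s=2^it/3$ with $i\geq0$, the arcs in $L(x,t)$ of length in $[s,2s)$ lie in $\ball(x,5s)$, so there are $O(1)$ of them.
Only $O(\log\Delta)$ values of $i$ occur.

In the P-convex case, this argument shows that $O(1)$ arcs in $L(x,t)$ have length at most $4t/\theta$.
Suppose that $j$ longer arcs have their tails in $\ball(x,t)$.
Two of them can be written as $q=p+au$ and $q'=p'+bu'$, where $a\geq b>4t/\theta$, and $u,u'$ are unit vectors with $\|u-u'\|\leq2-\theta$. Then
\[
\|p-p'\|+\|q-q'\|\leq4t+(a-b)+(2-\theta)b<a+b,
\]
contradicting \eqref{eq:opt}.
The same holds for heads, by reversing the tour.
\end{proof}

\subsection{The dynamic program}
We use the following special case of the rank-based method.

\begin{lemma}[Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN}]\label{lem:rank}
Let $\mathcal{A}$ be a list of weighted perfect matchings on a set $F$.
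In time $2^{O(|F|)}|\mathcal{A}|^{O(1)}$, using the weights only in comparisons, we can find a sublist of size at most $2^{|F|}$ with the following property.
If a perfect matching on $F$ forms a single cycle with some member of $\mathcal{A}$, then it forms a single cycle with a member of the sublist of no larger weight.
\end{lemma}

We now prove the main result.

\begin{theorem}\label{thm:tsp}
Let $\delta>0$, and let $P$ be a $(C,\delta)$-packable metric space with $n$ points and spread $\Delta$.
An optimal tour of $P$ can be found deterministically in time $T(n)\cdot n^{O(\log\Delta)}$, where
\[
T(n)=\left\{\begin{array}{ll}
2^{O(n^{1-1/\delta})} & \text{ if } \delta>1\\
n^{O(\log n)} & \text{ if } \delta=1\\
n^{O(1/(1-\delta))} & \text{ if } \delta<1.
\end{array}\right.
\]
If $P$ lies in a P-convex normed space, and in particular if it lies in a Euclidean space of any dimension, the running time is $T(n)$.
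\end{theorem}

\begin{proof}
Let $\kappa=O(1)$ and $\tau\leq n$ be the bounds of Lemma \ref{lem:tour} for short and long bundles, and compute the tree of Theorem \ref{thm:dec}.
A \emph{candidate} for a node $U$ is a set $F$ of pairs separated by $U$, obtained by picking at most $\kappa$ pairs from each short bundle of its cover and at most $\tau$ pairs from each long one.
A bundle of weight $w$ offers $2^{O(w)}$ choices.
So there are $2^{O(M)}$ candidates, each of size $O(M)$.
For every optimal tour, the set of its edges separated by $U$ is a candidate.

For $U\neq P$, a \emph{partial solution} is a pair $(F,H)$, where $F$ is a candidate and $H$ is an acyclic set of pairs within $U$, such that each point of $U$ has degree 2 in $F\cup H$.
The paths of the graph $(U,H)$, including single vertices, pair up the elements of $F$.
We give this matching the length of $H$ as its weight.

We process the tree bottom-up.
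At a leaf we store all partial solutions.
At a node with children $U_1,U_2$, we consider all stored $(F_1,H_1)$ and $(F_2,H_2)$ such that $F_1$ and $F_2$ contain the same pairs between $U_1$ and $U_2$. We form
\[
F=F_1\triangle F_2,\qquad H=H_1\cup H_2\cup(F_1\cap F_2).
\]
Below the root, we keep the results that are partial solutions, apply Lemma \ref{lem:rank} for each $F$, and store the sublists.
At the root, we return the shortest $H$ that is a tour.
The total time is $2^{O(M)}=2^{O(W)}n^{O(\tau)}$, as required.

We claim that for each node $U\neq P$, any optimal tour can be changed, only on pairs within $U$, into an optimal tour whose partial solution at $U$ is stored.
This is clear for leaves.
At an internal node, apply the claim to $U_1$ and then to $U_2$; the second change does not affect the partial solution at $U_1$.
The resulting tour is optimal, so its partial solution $(F,H)$ at $U$ is generated and kept.
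Its paths outside $U$ define a perfect matching on $F$ that forms a single cycle with the matching of $H$.
By Lemma \ref{lem:rank}, some stored $(F,H')$ can replace $(F,H)$ to give a tour that is no longer.
This proves the claim.
Applying it to the two children of the root shows that the output is optimal.
\end{proof}

\section{Lower bounds}\label{sec:lower}
A \emph{grid CSP} has a variable for each vertex of a grid graph with at least two vertices, at most $D$ values for each variable, and a list of forbidden pairs of values for each edge.
By adding a value that is forbidden together with every value, we may assume that all lists are nonempty and $D\geq2$.
Since the grid is bipartite, we may take the values from $[D]$ on one side and from $[2D]\setminus[D]$ on the other.

For $\delta\leq1$ only $O(\log n)$ tour edges cross a separator, so a tight reduction must make a single edge carry a whole value.
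We do this by replacing each vertex of a graph by a tiny ring of points. The value is encoded by the place where the tour enters and leaves the ring.

\subsection{From constraints to tours}
In a \emph{labeled graph}, each vertex $u$ has a finite set $X_u$ of integers and a positive \emph{step} $\sigma_u$.
A \emph{valid cycle} is a Hamiltonian cycle with an integer on each of its edges, such that the two integers at every vertex $u$ belong to $X_u$ and differ by exactly $\sigma_u$.

A \emph{domino} is a pair of adjacent vertices with the same label.
Let $Y=\{3^b,3^b+1:0\leq b\leq2D\}$. We use two kinds of dominoes.
A \emph{filter} for $A\subseteq[2D]$ has the set $\{3^a,3^a+1:a\in A\}$ and step 1.
A \emph{shifter} of order $a$ has the set $3^aY$ and step $3^a$.

Given a grid CSP, we build a labeled graph $\Gamma$ around a directed \emph{main cycle} of dominoes.
Order the variables along a Hamiltonian path of the grid.
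For each variable in turn, each grid edge at it, and each forbidden pair of that edge (in a fixed order), put on the main cycle a filter for the set of values of the variable.
A forbidden pair $(a,b)$ thus has two filters $vw$ and $v'w'$.
We add a filter $zz'$ for $[2D]\setminus\{a,b\}$ off the main cycle, with the edges $vz$, $v'z$, $wz'$ and $w'z'$.
These six vertices form a $2\times3$ grid, which we call a \emph{block}.

Between consecutive filters of the main cycle we insert a \emph{wire}, which is a nonempty sequence of filters for $[2D]$.
If the wire leads from one variable to another, we also insert in it shifters of orders $1,\ldots,2D-1,2D-1,\ldots,1$, and call it a \emph{reset wire}.
We are free to give a wire any positive even number of vertices, provided that reset wires get at least $8D$.
The graph $\Gamma$ is bipartite.

\begin{lemma}\label{lem:valid}
$\Gamma$ has a valid cycle if and only if the CSP is satisfiable.
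\end{lemma}

\begin{proof}
A valid cycle traverses every wire, since wire vertices have degree 2.
So in each block it uses exactly one block edge at each of $v,w,v',w'$.
It cannot use both $vz$ and $v'z$, because elements of $X_v$ and $X_{v'}$ differ by more than 1.
Hence it uses either $vzz'w$ and $v'w'$, or $v'zz'w'$ and $vw$.
Thus it follows the main cycle, with detours.
The stretch of one variable consists of filters, so its integers stay in $\{3^a,3^a+1\}$ for a single value $a$, which we assign to the variable.
For each forbidden pair, one of the two variables makes the detour, and so does not take its value in that pair.

Conversely, take a satisfying assignment, and give each detour to a variable that avoids its value in the forbidden pair.
A variable of value $a$ enters and leaves each of its dominoes at $3^a$.
A shifter of order $a$ can keep $3^b$ unchanged for any $b\geq a$, by way of $3^b+3^a$. It can also change $3^a$ to $3^{a+1}$ or back, by way of $2\cdot3^a$.
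So a reset wire can raise any value to $2D$ and then lower it to any other.
\end{proof}

A \emph{ring} for a vertex $u$ is a cycle $Z_u$ containing distinct \emph{contacts} $(u,x)$, $x\in X_u$, such that two contacts are adjacent exactly when their integers differ by $\sigma_u$.
The \emph{allowed pairs} are the edges of the rings, and the pairs of contacts $(u,x),(v,x)$ with $uv\in E(\Gamma)$.
A \emph{realization} of $\Gamma$ is a metric $\rho$ on the disjoint union of rings for its vertices, with numbers $r_p$ and $y_u>0$, such that for distinct $p\in Z_u$ and $q\in Z_v$,
\begin{equation}\label{eq:real}
\rho(p,q)\geq r_p+r_q+\left\{\begin{array}{ll}0&\text{ if }u=v\\ y_u+y_v&\text{ if }u\neq v,\end{array}\right.
\end{equation}
with equality exactly for the allowed pairs.

\begin{lemma}\label{lem:moat}
A realization has a tour of length at most $2\sum_pr_p+2\sum_uy_u$ if and only if the CSP is satisfiable.
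\end{lemma}

\begin{proof}
Sum \eqref{eq:real} over a tour.
The bound is met exactly when the tour uses only allowed pairs, and each ring separates exactly two of its edges.
Such a tour visits $Z_u$ along a Hamiltonian path of this cycle, whose ends are adjacent contacts.
So it gives a valid cycle of $\Gamma$, and every valid cycle arises in this way.
Now apply Lemma \ref{lem:valid}.
\end{proof}

Small rings do not increase the fractal dimension.

\begin{lemma}\label{lem:subst}
Take a $(C,\delta)$-packable space with smallest distance $\mu$.
Replace each point by a $(C,\delta)$-packable set of diameter at most $\mu$, so that distances between points of different sets are within a factor 2 of the original distances.
The result is $(C',\delta)$-packable, where $C'$ depends only on $C$ and $\lceil\delta\rceil$.
\end{lemma}

\begin{proof}
Consider an $\eps$-packing in a ball of radius $r$.
If $\eps>\mu$, it has at most one point in each set, and it projects to an $\eps/2$-packing in a ball of radius $2r$.
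Otherwise it meets $O(1+(r/\mu)^\delta)$ sets, and has $O((\min\{r,\mu\}/\eps)^\delta)$ points in each.
\end{proof}

All reductions below produce rational numbers, and run in time polynomial in the number of points.

\subsection{General metrics}
An \emph{elimination tree} of a graph is a rooted binary tree, with the vertices placed at distinct nodes, in which the ends of every edge are comparable (one is an ancestor of the other).

\begin{lemma}\label{lem:tree}
Fix $\delta>0$, and let $G$ have an elimination tree of depth $h$.
There are numbers $R_u\in[2^{-O(h)},1]$ and an $(O(1),\delta)$-packable metric $\rho$ on $V(G)$ of diameter at most 3, such that $\rho(u,v)\geq R_u+R_v$ for $u\neq v$, with equality exactly on the edges of $G$.
\end{lemma}

\begin{proof}
Let $\lambda=\lceil2^{1/\delta}\rceil$, and let $R_a=\lambda^{-i}$ for a node $a$ of depth $i$.
Write $u\wedge v$ for the lowest common ancestor.
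Set $\rho(u,v)=R_u+R_v+g(u,v)$, where $g(u,v)$ is 0 for edges, $\lambda^{-h}$ for other comparable pairs, and $R_{u\wedge v}$ for incomparable pairs.

The triangle inequality reads $g(u,v)\leq g(u,w)+g(w,v)+2R_w$.
It is clear if $u,v$ are comparable, or if $w$ is an ancestor of both.
Otherwise $w$ is incomparable to one of them, with lowest common ancestor at or above $u\wedge v$, and it holds again.

We have $R_{u\wedge v}\leq\rho(u,v)\leq3R_{u\wedge v}$.
So an $\eps$-packing of two or more points in a ball of radius $r$ lies in the subtree of a node $a$ with $R_a\leq2r$. It has at most one point in the subtree of any node $b$ with $R_b<\eps/3$.
Its size is therefore $O(2^{\log_\lambda(r/\eps)})=O((r/\eps)^\delta)$.
\end{proof}

\begin{theorem}\label{thm:metric}
Fix $\delta>0$.
A CSP on the $k\times k$ grid reduces to TSP on an $(O(1),\delta)$-packable metric space with $(kD)^{O(1)}$ points and spread $2^{O(k)}D^{O(1)}$.
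\end{theorem}

\begin{proof}
Use wires with $O(1)$ vertices, and reset wires with $8D$ vertices.
A recursive bisection of a graph gives an elimination tree: put the ends of the cut edges that are not yet placed on a path, and then branch.
To bisect $\Gamma$, divide it into parts.
The blocks of a grid edge, with the wires between consecutive ones, form one part, and each remaining wire is a part.
Every part has $O(D^2)$ vertices, which can be ordered so that each prefix separates $O(1)$ edges.
Assign each part to a variable that it belongs to or leads away from.
Each variable gets $O(1)$ parts, and $O(1)$ edges leave each part.
Apart from one edge that closes the main cycle, they lead to variables at grid distance $O(1)$.
Halving the grid alternately in its two directions thus cuts $O(k2^{-i/2})$ edges of a piece in round $i$.
Then $O(\log D)$ further rounds, cutting $O(1)$ edges each, finish the bisection.
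So $\Gamma$ has an elimination tree of depth $O(k+\log D)$.
Lemma \ref{lem:tree} gives a metric $\rho_0$ on $V(\Gamma)$, with smallest distance $\mu$, and numbers that we take as $y_u$.

For $Z_u$, list $X_u$ cyclically in increasing order. Insert an extra vertex in each gap larger than $\sigma_u$, and after the last element.
This cycle has an elimination tree of depth $O(\log D)$.
Apply Lemma \ref{lem:tree} and scale by $\mu/30$, to get the metric on $Z_u$ and the numbers $r_p$.
For $p\in Z_u$ and $q\in Z_v$ with $u\neq v$, let $\rho(p,q)=\rho_0(u,v)+r_p+r_q$, plus $\min_wr_w$ if the pair is not allowed.

The triangle inequality for such a pair and a third point $w$ follows from that of $\rho_0$, since the route through $w$ has an extra term $2r_w$.
It also holds for a pair in one ring, since the other rings are far away.
So we have a realization, and Lemmas \ref{lem:moat} and \ref{lem:subst} complete the proof.
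\end{proof}

\subsection{Euclidean realizations}
A \emph{mosaic} is a finite family of dyadic cubes in $\R^d$ with disjoint interiors.
Two cubes are \emph{adjacent} if a facet of one lies in a facet of the other, and their sides differ by a factor of at most 2.
A mosaic is $(C,\delta)$-packable if the set of centers of its cubes is.
Any set with $O(1)$ points in each cube is then $(O(C),\delta)$-packable.
Indeed, a ball of radius $r$ meets $O(1)$ cubes of side larger than $r$, the cubes of side $\Omega(\eps)$ have $\Omega(\eps)$-separated centers, and points in smaller cubes can be moved to the centers.

Consider a graph made of small grids (blocks) that are joined by wires.
In a \emph{drawing} of it in a mosaic, each block is a group of equal balls in the interior of one cube, arranged as the grid with neighbors tangent.
Each wire is a simple path of axis-parallel segments between the centers of its two end balls.
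Wires are pairwise disjoint, meet the balls only in a radius at each end, and have no bend on a ball.
They meet the boundary of a cube only by crossing into an adjacent cube, perpendicularly, at an interior point of the common facet.
Finally, up to translation and scaling, the content of each cube comes from a fixed finite list of pictures with rational coordinates.

\begin{lemma}\label{lem:beads}
Given a drawing and a constant $\zeta>0$, we can add balls centered on the wires so that the following hold.

(1) The balls have disjoint interiors, and their tangency graph is the drawn graph with its wires subdivided. Each wire gets an even number of balls, at least one for each visit to a cube.

(2) Each cube contains $O(1)$ centers, and new balls centered in it have radius at most $\zeta$ times its side.

(3) For some constant $\omega>0$, the centers of any two non-tangent balls of radii $R,R'$ are at distance at least $(1+\omega)(R+R')$.
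\end{lemma}

\begin{proof}
Put a ball at each bend and at each crossing of a facet.
Its radius is a small constant fraction of the side of its cube (of the smaller cube, at a crossing).
Fill the rest of each segment with a bounded number of equal, consecutively tangent balls, no larger than any of these balls in the same cube could be.
Using one more ball on one segment fixes the parity of a wire.

If the fraction is small enough, balls on disjoint segments are disjoint, and a wire touches block balls only at its ends.
On one segment, only consecutive balls touch.
At a bend with radius $R_0$, balls of radii $R,R'\leq R_0$ on the two segments have centers at squared distance at least $(R_0+R)^2+(R_0+R')^2>(R+R')^2$.
This proves (1) and (2).

Each ball lies in the interior of its cube, or of the union of its two cubes, and only finitely many configurations occur in a cube up to scaling.
So for some constant $\omega>0$, dilating the balls by $1+\omega$ preserves these containments, and keeps non-tangent balls of a common cube disjoint. This gives (3).
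\end{proof}

A \emph{layout} of $\Gamma$ in a mosaic assigns a cube to each block, and to each wire a walk through adjacent cubes between the cubes of its two blocks.
We require that each cube is used $O(1)$ times, and that the walks of reset wires have length at least $8D$.

\begin{lemma}\label{lem:euclid}
Let $d\geq3$ and $1/2\leq\delta\leq d$.
From a layout in a $(C,\delta)$-packable mosaic of $N$ cubes in $\R^d$, we can compute a $(C',\delta)$-packable realization of $\Gamma$, for some choice of wire lengths, by $O(ND^2)$ points of $\R^{d+2}$.
Here $C'$ depends only on $C$, $d$, and the bound on the number of uses of a cube.
\end{lemma}

\begin{proof}
\emph{The graph.}
Let the wires cross each common facet at distinct points from a fixed finite pattern.
Since $d\geq3$, the $O(1)$ connections required in a cube can be made by disjoint axis-parallel paths.
Fixing one picture for each of the finitely many cases gives a drawing.
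By Lemma \ref{lem:beads}, $\Gamma$ is the tangency graph of balls with centers $c_u$ and radii $R_u$.

Let $\chi_u=\pm1$ be a proper 2-coloring of $\Gamma$.
Fix rationals $\xi>1/(1+\omega)$ and $\eta>0$ with $\xi^2+\eta^2=1$, and let
\[
\hat c_u=(\xi c_u,\ \eta\chi_uR_u,\ 0)\in\R^{d+2}.
\]
Then $\|\hat c_u-\hat c_v\|\geq R_u+R_v$, with equality exactly on edges.
For an edge $uv$, the unit vector from $\hat c_v$ to $\hat c_u$ has $(d+1)$-st coordinate $\eta\chi_u$.
Also, $\xi\|c_u-c_v\|\leq\|\hat c_u-\hat c_v\|\leq\|c_u-c_v\|$, so the points $\hat c_u$ are $(O(1),\delta)$-packable.

\emph{The rings.}
We represent $Z_u$ as the tangency graph of disks in the plane with disjoint interiors, centers $(x_p,h_p)$ and radii $\bar r_p$, such that
\begin{equation}\label{eq:ring}
\bar r_p\leq\sigma_u/2+\eta h_p,
\end{equation}
with equality exactly for contacts, and such that the contact $(u,x)$ has center $(x,0)$.

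By scaling, assume $\sigma_u=1$, so that $X_u\subseteq Y$.
The maximal runs of consecutive integers in $X_u$ have the form $\{3^b,3^b+1\}$ or $\{1,2,3,4\}$.
As $3^b\equiv1$ or $3\pmod 8$, they lie in the interiors of distinct intervals $[8j,8j+8]$.
Take the square $[8j,8j+8]\times[0,8]$ for each of them.
Add the square $J\times[|J|,2|J|]$ for each dyadic interval $J$ with $|J|\geq8$ that contains a run, up to the smallest one that contains all runs.
These squares form a mosaic, organized as a binary tree of adjacent squares.
Draw each run as a row of disks of diameter 1 at height 1.
Join the runs into a simple closed curve by wires that leave their end disks upward, stay above height 1, and go around the tree.
Apply Lemma \ref{lem:beads} with $\zeta=\eta/20$, and shift everything down by 1.
A new disk in a bottom square has radius less than $1/2$ and positive height. A disk in another square of side $s$ has radius at most $\zeta s$ and height at least $s/2$.
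This proves \eqref{eq:ring}.

The ring has $O(D^2)$ disks.
For $s\leq r$, the part of $Y$ in an interval of length $r$ is covered by $O(1+\log(r/s))$ intervals of length $s$.
Summing over the dyadic scales between $\eps$ and $r$, an $\eps$-packing of centers in a ball of radius $r$ has $O(\log^2(2r/\eps))$ points.
So the ring is $(O(1),1/2)$-packable.

\emph{The realization.}
For a small rational $\nu>0$, place $p\in Z_u$ at $\hat c_u+\nu(0,\chi_uh_p,x_p)$, and set $r_p=\nu\bar r_p$ and $y_u=R_u-\nu\sigma_u/2$.
Condition \eqref{eq:real} holds within each ring by construction.
For $\nu=2^{-O(D)}\min_uR_u$ small enough, all $y_u$ are positive, \eqref{eq:real} is strict for distinct non-adjacent $u,v$, and Lemma \ref{lem:subst} applies.
For an edge $uv$, projecting on the line through $\hat c_u$ and $\hat c_v$, and using \eqref{eq:ring}, we get
\[
\rho(p,q)\geq R_u+R_v+\nu\eta(h_p+h_q)\geq y_u+y_v+r_p+r_q.
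\]
The second inequality is tight exactly when $p$ and $q$ are contacts.
In that case the first is tight exactly when $x_p=x_q$, as required.
\end{proof}

\subsection{Euclidean pointsets of given fractal dimension}
It remains to choose the mosaics.

\begin{theorem}\label{thm:above}
Fix integers $d,D\geq2$ and a real $\delta\in(1,d]$.
A CSP on the grid $[k]^d$ reduces to TSP on an $(O(1),\delta)$-packable set of $n$ points in $\R^{\max\{d,3\}+2}$, where $n^{1-1/\delta}=O(k^{d-1})$.
\end{theorem}

\begin{proof}
We use a Cantor crossbar \cite{SSS}.
Assume $k=2^j$. Let $\alpha=(\delta-1)/(d-1)$ and $g_i=\lfloor2^{i/\alpha}\rfloor$, so that $g_{i+1}\geq2g_i$.
Let $A\subseteq[0,g_j)$ be the set of the $k$ subset sums of $g_0,\ldots,g_{j-1}$.
Fixing the summands of index at least $i$ splits $A$ into groups of diameter less than $g_i$, whose least elements are at least $g_i$ apart.
So for $i\leq i'$, the part of $A$ in an interval of length $g_{i'}$ is covered by $3\cdot2^{i'-i}$ intervals of length $g_i$.

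Take the unit cubes whose lowest corner is an integer point of $[0,g_j)^d$ with at least $d-1$ coordinates in $A$.
If $d=2$, multiply them by $[0,1]$.
By the covering bound, this mosaic is packable with exponent $1+(d-1)\alpha=\delta$.
It has at most $dk^{d-1}g_j=O(k^{(d-1)\delta/(\delta-1)})$ cubes.

The mosaic contains a subdivided copy of $[k]^d$, with vertices at $A^d$.
Put the $O(1)$ blocks of each grid edge at one of its ends, and route each wire along a shortest path of this copy.
Reset wires also move back and forth $8D$ times.
All wires but one join vertices at grid distance $O(1)$, so this is a layout.
Now apply Lemmas \ref{lem:euclid} and \ref{lem:moat}.
\end{proof}

\begin{theorem}\label{thm:below}
There is an absolute constant $C_0$ such that for all $k\geq2$, a CSP on the $k\times\ell$ grid reduces to TSP on a $(C_0,1-1/k)$-packable set of $2^k\ell D^{O(1)}$ points in $\R^5$.
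\end{theorem}

\begin{proof}
Let $\Lambda=10D^2$. The mosaic consists of the cubes
\[
Q(j,t)=2^t\cdot\big([j,j+1]\times[1,2]\times[0,1]\big),\qquad 1\leq j\leq2^k,\quad 0\leq t<\ell\Lambda.
\]
We call $t$ the layer.
Consider an $\eps$-packing of centers in a ball of radius $r$.
The centers in layers with $2^t\leq\eps$ are within distance $2\eps$ of a segment of length $(2^k+1)\eps$, and contribute $O(\min\{r/\eps,2^k\})$ points.
Each layer with $\eps<2^t\leq r$ contributes $O(\min\{r/2^t,2^k\})$ points, and the higher layers contribute $O(1)$ in total.
Since $\min\{y,2^k\}\leq2y^{1-1/k}$ and $1-1/k\geq1/2$, the sum is $O((r/\eps)^{1-1/k})$, with an absolute constant.

The cube $Q(2j,t)$ is adjacent to $Q(j,t+1)$.
Map the node $(i,t)$ of the $k\times\ell\Lambda$ grid, where $0\leq i<k$, to $Q(2^i,t)$.
Route its edge to $(i+1,t)$ along layer $t$.
Route its edge to $(i,t+1)$ along layer $t$ to $Q(2^{i+1},t)$, and from there to $Q(2^i,t+1)$.
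Each cube is used $O(1)$ times, so it suffices to lay out $\Gamma$ in this grid.

Cut each row into $\ell$ \emph{tracks} of $\Lambda$ consecutive nodes, one for each variable of that row.
Put the at most $D^2$ blocks of an edge of the CSP, in order, on consecutive nodes of the track of one of its variables. The wires between consecutive blocks follow the track.
Each variable has $O(1)$ other wires.
Except for the wire that closes the main cycle, they join tracks of variables at grid distance $O(1)$, and we route them through the nearby tracks.
The exceptional wire takes any simple path.
Each reset wire also runs along one whole track at its start, and back.
This is a layout, and we apply Lemmas \ref{lem:euclid} and \ref{lem:moat}.
\end{proof}

\begin{corollary}\label{cor:hard}
Assume the weak ETH, and let $\gamma<1$.
In each of the following cases there is a constant $C$ such that TSP on $(C,\delta)$-packable inputs cannot be solved in the stated time.

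(1) For any $\delta>1$, in $\R^{\max\{\lceil\delta\rceil,3\}+2}$: time $2^{O(n^{\gamma(1-1/\delta)})}$.

(2) For $\delta=1$, in $\R^5$: time $2^{O(\log^{2\gamma}n)}$.

(3) For all $\delta\in[1/2,1)$, in $\R^5$: time $n^{O((1-\delta)^{-\gamma})}$, by one algorithm with constants independent of $\delta$.

(4) For any $\delta>0$, in metrics of polynomial spread: time $2^{O(\log^{2\gamma}n)}$.

\noindent
Moreover, without any hypothesis, the problem in (3) is W[1]-hard when parameterized by $1/(1-\delta)$.
\end{corollary}

\begin{proof}
Take a 3-CNF formula with $m$ clauses.
It is a binary CSP on its variable-clause incidence graph, where a clause chooses one of its at most 7 satisfying assignments.
For $d\geq3$, the cube wiring theorem of \cite{BBKMZ} finds any graph with $O(m)$ vertices and edges, in polynomial time, as a minor of $[k]^d$ with $k=O(m^{1/(d-1)})$.
Imposing equality within branch sets gives a grid CSP, and Theorem \ref{thm:above} gives $n^{1-1/\delta}=O(m)$. This proves (1).

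Next let $k=\lceil\sqrt m\rceil$, and split both the variables and the clauses into $k$ groups of size $O(k)$.
A value of the grid vertex $(i,j)$ is an assignment to the $i$-th group of variables, together with a satisfying assignment of the $j$-th group of clauses that agrees with it.
Require the first component to be constant along rows, and the second along columns.
This CSP is satisfiable exactly when the formula is, and we may take $D=2^{\Theta(k)}$.
Theorem \ref{thm:below} turns it into $n=2^{O(\sqrt m)}$ points that are $(C_0,1-1/k)$-packable, and hence $(C_0,1)$-packable. This proves (2) and (3).
Theorem \ref{thm:metric} turns it into $n=2^{\Theta(\sqrt m)}$ points of spread $n^{O(1)}$, which proves (4).

Finally, CSP on the $k\times k$ grid contains Grid Tiling, which is W[1]-hard with parameter $k$ \cite{book}, so the last assertion follows from Theorem \ref{thm:below}.
\end{proof}

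\begin{thebibliography}{99}
\bibitem{Bartlmae} S. Bartlmae. Inapproximability of Euclidean Steiner tree. arXiv:2611.24611, 2026.
\bibitem{BBKK} M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, and S. Kolay. An ETH-tight exact algorithm for Euclidean TSP. In \emph{FOCS}, 2018. arXiv:1807.06933.
\bibitem{BBKMZ} M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, and T. C. van der Zanden. A framework for ETH-tight algorithms and lower bounds in geometric intersection graphs. In \emph{STOC}, 2018. arXiv:1803.10633.
\bibitem{BCKN} H. L. Bodlaender, M. Cygan, S. Kratsch, and J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inform. and Comput.}, 243, 2015.
\bibitem{book} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
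\bibitem{Gaspers} S. Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.
\bibitem{HP} S. Har-Peled. A simple proof of the existence of a planar separator. arXiv:1105.0103, 2011.
\bibitem{IPS} A. Itai, C. H. Papadimitriou, and J. L. Szwarcfiter. Hamilton paths in grid graphs. \emph{SIAM J. Comput.}, 11, 1982.
\bibitem{JP} M. J\"unger and W. R. Pulleyblank. Geometric duality and combinatorial optimization. In \emph{Jahrbuch \"Uberblicke Mathematik}, 1993.
\bibitem{KB} S. Kisfaludi-Bak. Hyperbolic intersection graphs and (quasi)-polynomial time. In \emph{SODA}, 2020.
\bibitem{Kottman} C. A. Kottman. Packing and reflexivity in Banach spaces. \emph{Trans. Amer. Math. Soc.}, 150, 1970.
\bibitem{LT} H. Le and C. Than. Greedy spanners in Euclidean spaces admit sublinear separators. In \emph{SODA}, 2022. arXiv:2107.06490.
\bibitem{MS} D. Marx and A. Sidiropoulos. The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. In \emph{SoCG}, 2014.
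\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors XIII: The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63, 1995.
\bibitem{SSS} A. Sidiropoulos, K. Singhal, and V. Sridhar. Fractal dimension and lower bounds for geometric problems. In \emph{SoCG}, 2018. arXiv:1712.04595.
\bibitem{SS} A. Sidiropoulos and V. Sridhar. Algorithmic interpretations of fractal dimension. In \emph{SoCG}, 2017. arXiv:1703.09324.
\bibitem{Smid} M. Smid. The weak gap property in metric spaces of bounded doubling dimension. In \emph{Efficient Algorithms}, LNCS 5760, 2009.
\bibitem{SW} W. D. Smith and N. C. Wormald. Geometric separator theorems and applications. In \emph{FOCS}, 1998.
\end{thebibliography}

\end{document}
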